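\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp superharmonicity of the fractional ground state]{The sharp superharmonicity inequality for the fractional ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
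De Nitti, Fern\'andez-Real, Grube, and Prasad showed that the ground state $u$ of $(-\Delta)^s$ in an open subset of $\R^n$, with eigenvalue $\lambda$, satisfies $-\Delta u>\lambda^{1/s}u$. We find the optimal constant in this inequality. Among all open sets and all their points, the quotient $-\Delta u/(\lambda^{1/s}u)$ is smallest at the center of a ball, and the ground states of balls are the only extremals. If $\kappa_{n,s}>1$ is this minimum, we prove moreover that $-\Delta u\ge\kappa_{n,s}\lambda^{1/s}u+\varepsilon_{n,s}|\nabla u|^2/u$ with $\varepsilon_{n,s}>0$. Hence a power $u^p$ with $p>1$ is superharmonic. The ball is also extremal for the inequalities of higher order and for unbounded complete Bernstein functions of the Laplacian. The main estimate extends to semilinear equations with an increasing concave nonlinearity.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

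This paper concerns the best lower bound for $-\Delta u$ when $u\ge0$ solves
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{rcll}
(-\Delta)^su&=&\lambda u&\text{in }\Omega,\\
u&=&0&\text{in }\R^n\setminus\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge1$, $s\in(0,1)$, and $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. We call any nonzero weak solution $u\ge0$ in $H_0^s(\Omega)$ a \emph{ground state}. If $\Omega$ has finite measure, a ground state exists, and $\lambda$ is the first eigenvalue $\lambda_s(\Omega)$.

Ba\~nuelos, Kulczycki, and M\'endez-Hern\'andez \cite{BKM} conjectured that the ground state of an interval is concave. The case $s=1/2$ had been proved by Ba\~nuelos and Kulczycki \cite{BK}. For $1/s\in\N$, superharmonicity in regular bounded domains is due to Kassmann and Silvestre \cite{KS} and to Ba\~nuelos and DeBlassie \cite{BD}. Abatangelo and Jarohs \cite{AJ} treated balls for $s>1/2$ and $n\le11$. The conjecture was settled by De Nitti, Fern\'andez-Real, Grube, and Prasad \cite[Theorem~1.1]{DFGP}. They showed that every ground state is smooth and positive in $\Omega$ and satisfies
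\begin{equation}\label{eq:DFGP}
-\Delta u>\lambda^{1/s}u\qquad\text{in }\Omega.
\end{equation}
To our knowledge, this is the best bound available. Concavity results for the fractional torsion function have since been obtained in \cite{LS,LSZ}. They are set in convex domains and do not cover \eqref{eq:problem}.

Inequality \eqref{eq:DFGP} leaves two questions open. First, although it is strict, it does not say whether the constant $1$ in front of $\lambda^{1/s}$ can be raised uniformly in $\Omega$, or by how much. Second, near a smooth boundary $u$ behaves like $d^s$, where $d$ is the distance to $\partial\Omega$. One therefore expects $-\Delta u/u$ to be as large as $|\nabla u|^2/u^2\approx d^{-2}$ there, and \eqref{eq:DFGP} does not detect this.

Our main result addresses both questions. Let $\phi$ be a ground state of a ball $B$ centered at the origin, and set
\begin{equation}\label{eq:kappa}
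\kappa_{n,s}\coloneqq\frac{-\Delta\phi(0)}{\lambda_s(B)^{1/s}\,\phi(0)}.
\end{equation}
By scaling, this number does not depend on the radius. By \eqref{eq:DFGP}, it is larger than $1$.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and $s\in(0,1)$ there is $\varepsilon_{n,s}>0$ with the following property. If $\Omega\subset\R^n$ is open and $u$ is a ground state of \eqref{eq:problem}, then
\begin{equation}\label{eq:main}
-\Delta u\ge\kappa_{n,s}\,\lambda^{1/s}u+\varepsilon_{n,s}\frac{|\nabla u|^2}{u}\qquad\text{in }\Omega.
\end{equation}
The constant $\kappa_{n,s}$ is optimal. More precisely, $-\Delta u(x)=\kappa_{n,s}\lambda^{1/s}u(x)$ at a point $x\in\Omega$ if and only if $u$ is a ground state of a ball centered at $x$.
\end{theorem}

The set $\Omega$ need not be bounded, connected, or regular. We state the equality case in terms of $u$ because removing a closed set of zero capacity from $\Omega$ does not change the problem. Proposition~\ref{prop:size} gives an explicit lower bound for $\kappa_{n,s}$; for example, $\kappa_{1,1/2}\ge1+4/\pi^3$. It also shows that both improvements over \eqref{eq:DFGP} must depend on the dimension. We do not determine the best value of $\varepsilon_{n,s}$.

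The gradient term in \eqref{eq:main} gives more than the superharmonicity of $u$.

\begin{corollary}\label{cor:power}
In the setting of Theorem~\ref{thm:main}, let $p=1+\varepsilon_{n,s}$. Then
\[
-\Delta(u^p)\ge p\,\kappa_{n,s}\lambda^{1/s}u^p>0\qquad\text{in }\Omega.
\]
In particular, if $n=1$, then $u^p$ is strictly concave on each component of $\Omega$.
\end{corollary}

The conjecture of \cite{BKM} thus holds for a power of $u$ larger than one. No exponent above $1/s$ is possible: in a ball $\phi\le Cd^s$ by \cite{RS}, whereas Hopf's lemma bounds a positive superharmonic function from below by a multiple of $d$.

For $k\in\N_0$ and $\theta\in(0,1+1/s]\setminus\{1\}$, put
\[
H_{k,\theta}u\coloneqq\sgn(\theta-1)\,\Delta^k\bigl[((-\Delta)^{s\theta}-\lambda^\theta)u\bigr].
\]
By \cite[Theorem~1.3]{DFGP}, all these functions are positive in $\Omega$, and \eqref{eq:DFGP} is the case $k=0$, $\theta=1/s$. We obtain the optimal lower bound for each of them.

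\begin{theorem}\label{thm:hierarchy}
In the setting of Theorem~\ref{thm:main}, let $\phi$ be a ground state of the ball $B_R$ with $\lambda_s(B_R)=\lambda$. For all $k\in\N_0$, $\theta\in(0,1+1/s]\setminus\{1\}$, and $x\in\Omega$,
\[
\frac{H_{k,\theta}u(x)}{u(x)}\ge\frac{H_{k,\theta}\phi(0)}{\phi(0)}>0.
\]
Equality holds if and only if $u$ is a multiple of $\phi(\cdot-x)$.
\end{theorem}

Let $\lambda_1(\Omega)$ denote the bottom of the spectrum of the classical Dirichlet Laplacian.

\begin{corollary}\label{cor:eigenvalue}
For every nonempty open set $\Omega\subset\R^n$,
\[
\lambda_s(\Omega)\le\bigl((1+\varepsilon_{n,s})\kappa_{n,s}\bigr)^{-s}\,\lambda_1(\Omega)^s.
\]
\end{corollary}

The inequality $\lambda_s\le\lambda_1^s$ can be found in \cite{CS}. Strict versions were proved in \cite{MN,KW} and in \cite[Corollary~1.4]{DFGP}. The new feature of Corollary~\ref{cor:eigenvalue} is a factor smaller than one that does not depend on $\Omega$.

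\subsection*{Complete Bernstein functions}

The extremal property of the ball does not rely on scale invariance. It holds for the operators $\psi(-\Delta)$ described in Section~\ref{sec:spaces}.

\begin{theorem}\label{thm:Bernstein}
Let $\psi$ be an unbounded, non-affine complete Bernstein function. Let $u$ be a ground state of $\psi(-\Delta)$ in an open set $\Omega$, with eigenvalue $\lambda$, and put $\gamma=\psi^{-1}(\lambda)$. Then some ball $B_R$ has first eigenvalue $\lambda$. If $\phi$ is a ground state of $B_R$, then for all $k\in\N_0$ and $x\in\Omega$,
\[
\frac{\Delta^k[(-\Delta-\gamma)u](x)}{u(x)}\ge\frac{\Delta^k[(-\Delta-\gamma)\phi](0)}{\phi(0)}>0.
\]
Equality holds if and only if $u$ is a multiple of $\phi(\cdot-x)$.
\end{theorem}

The positivity of the left-hand side is \cite[Theorem~1.5]{DFGP}.

\subsection*{Concave nonlinearities}

Our proof of \eqref{eq:main} uses the equation only at the point under consideration. Everywhere else, the inequalities $u\ge0$ and $(-\Delta)^su\le\lambda u$ suffice. This allows us to replace a concave nonlinearity by its tangent line.

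\begin{theorem}\label{thm:semilinear}
Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and concave, and smooth with $f'>0$ on $(0,\infty)$. Let $\Omega$ be an open set of finite measure, and let $u\in H_0^s(\Omega)$ be a weak solution of $(-\Delta)^su=f(u)$ in $\Omega$ which is smooth and positive in $\Omega$. Then
\[
-\Delta u\ge\kappa_{n,s}\,f'(u)^{\frac1s-1}f(u)+\varepsilon_{n,s}\frac{f'(u)}{f(u)}|\nabla u|^2>0\qquad\text{in }\Omega.
\]
\end{theorem}

This applies, for instance, to the sublinear Lane--Emden equation $(-\Delta)^su=u^m$ with $0<m<1$.

\subsection*{Idea of the proof}

Take $\lambda=1$ and $0\in\Omega$. We start from the two key facts of \cite{DFGP}: the defect $\mu=u-(-\Delta)^su$ is a nonnegative measure, and $G(r)=(r-1)/(r^s-1)$ is a complete Bernstein function. They yield
\[
-\Delta u(0)-u(0)=\int J\dd\mu,
\]
where $J>0$ is the jump kernel of $\cG=G(-\Delta)$. Our task is to minimize this integral when $u(0)$ is given.

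To do so, we introduce the potential $q=\cG^{-1}u$. It satisfies a local and a nonlocal inequality in all of $\R^n$:
\[
(\Delta+1)q=\mu\ge0,\qquad \cG q=u\ge0.
\]
Let $Q$ be the potential of the ground state of the ball $B_R$ with eigenvalue $1$, normalized by $Q(0)=1$. For $Q$, the first inequality is an equality inside $B_R$, and the second is an equality outside. Write $\bar q$ for the spherical average of $q$. Sturm comparison inside $B_R$, followed by the maximum principle for $\cG$ outside, gives
\[
w\coloneqq\bar q-q(0)Q\ge0\qquad\text{in }\R^n.
\]
The deficit $D=-\Delta u(0)-\kappa_{n,s}u(0)$ turns out to be the integral of $w$ against a positive kernel. This proves the sharp bound and identifies the equality case.

For the gradient term, normalize $u(0)=1$. We prove an interpolation inequality of Landau--Glaeser type, which controls $\nabla u(0)$ by a one-sided bound on $u$. When $D$ is large, we apply it with the bound $u\ge0$. When $D$ is small, we apply it with the bound $u(x)\le1+CD+C|x|^2$, which comes from using the comparison above around every point $x$.

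\subsection*{Why direct comparison is insufficient}

Comparison with the ball that has the same eigenvalue is a classical device, used by Chiti \cite{Chiti} for second order operators and in \cite{BBFPV} for the fractional Laplacian. Those arguments use rearrangements and lead to reverse H\"older inequalities. Here we need information at a prescribed point, and the ground states themselves cannot be ordered. Indeed, if $u(0)=\phi(0)$, the two equations at the origin give
\[
\int_{\R^n}\frac{\bar u(y)-\phi(y)}{|y|^{n+2s}}\dd y=0.
\]
So $\bar u-\phi$ either vanishes or changes sign. An ordering appears only after passing to the potentials.

\section{The defect and the auxiliary operator}\label{sec:prelim}

\subsection{Function spaces and known facts}\label{sec:spaces}

In Sections~\ref{sec:prelim}--\ref{sec:sharp}, $\psi$ is an unbounded, non-affine complete Bernstein function. That is, $\psi(\infty)=\infty$ and
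\begin{equation}\label{eq:psi}
\psi(r)=\psi(0)+br+\int_0^\infty\frac r{r+t}\,\varrho(\mathrm dt),
\end{equation}
where $\psi(0),b\ge0$ and $\varrho\ne0$ is a nonnegative measure on $(0,\infty)$ with $\int(1+t)^{-1}\varrho(\mathrm dt)<\infty$; see \cite{SSV}. The fractional Laplacian corresponds to $\psi(r)=r^s$, and we then use the index $s$ in place of $\psi$. Set
\[
\langle u,v\rangle_\psi=(2\pi)^{-n}\int_{\R^n}\psi(|\xi|^2)\,\hat u(\xi)\overline{\hat v(\xi)}\dd\xi.
\]
The space $H_0^\psi(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the norm $(\|v\|_2^2+\langle v,v\rangle_\psi)^{1/2}$, and $\lambda_\psi(\Omega)$ is the infimum of $\langle v,v\rangle_\psi/\|v\|_2^2$ on this space. A \emph{ground state with eigenvalue $\lambda$} is a nonzero $u\in H_0^\psi(\Omega)$ such that $u\ge0$ and $\langle u,v\rangle_\psi=\lambda\int uv$ for all $v\in H_0^\psi(\Omega)$. If $\Omega$ has finite measure, the infimum is attained, and the minimizers are the multiples of a single ground state \cite[Section~2.1]{DFGP}. In a ball, this ground state is therefore radial.

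For $t>0$, let $K_t$ be the kernel of $(t-\Delta)^{-1}$ on $\R^n$. It is positive and radially decreasing, with $\int K_t=1/t$ and $\int|y|^2K_t=2n/t^2$. The next statement collects what we use from \cite{DFGP}; see Theorem~1.5, Propositions~2.2, 3.1 and~3.2, Lemma~3.4, and formulas (4.1)--(4.4) there.

\begin{proposition}[\cite{DFGP}]\label{prop:known}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $\gamma>0$ and $\lambda=\psi(\gamma)$. There is a nonnegative measure $\sigma\ne0$ on $(0,\infty)$ with $\int(1+t)^{-1}\sigma(\mathrm dt)<\infty$ such that
\begin{equation}\label{eq:G}
G(r)\coloneqq\frac{r-\gamma}{\psi(r)-\lambda}=G(0)+\int_0^\infty\frac r{r+t}\,\sigma(\mathrm dt),\qquad G(0)>0.
\end{equation}
\item Let $u$ be a ground state in $\Omega$ with eigenvalue $\lambda$. Then $\lambda=\psi(\gamma)$ for some $\gamma>0$, and $u$ is smooth and positive in $\Omega$. The distribution $\mu=\lambda u-\psi(-\Delta)u$ is a nonzero nonnegative measure supported in $\Omega^c$, and for $k\in\N_0$,
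\begin{equation}\label{eq:rep-general}
\Delta^k[(-\Delta-\gamma)u]=\int_0^\infty t^{k+1}\,K_t*\mu\;\sigma(\mathrm dt)\qquad\text{in }\Omega.
\end{equation}
\item If in addition $\psi(r)=r^s$ and $\theta\in(0,1+1/s]\setminus\{1\}$, there is a nonnegative measure $\sigma_\theta\ne0$ on $(0,\infty)$, depending only on $s,\theta,\lambda$, such that
\begin{equation}\label{eq:rep-power}
H_{k,\theta}u=\int_0^\infty t^k\,K_t*\mu\;\sigma_\theta(\mathrm dt)\qquad\text{in }\Omega.
\end{equation}
\end{enumerate}
\end{proposition}

There is no linear term in \eqref{eq:G} because $G(r)/r\to0$ when $\psi$ is unbounded.

\begin{lemma}\label{lem:ball}
For every $\lambda>\psi(0)$ there is $R>0$ with $\lambda_\psi(B_R)=\lambda$.
\end{lemma}

\begin{proof}
By scaling, $\lambda_\psi(B_R)$ is the infimum of $(2\pi)^{-n}\int\psi(|\xi|^2/R^2)|\hat v|^2\dd\xi$ over $v\in C_c^\infty(B_1)$ with $\|v\|_2=1$. It is continuous in $R$, since $\psi(r)\le\psi(ar)\le a\psi(r)$ for $a\ge1$. Fixing $v$ and using dominated convergence, we see that it tends to $\psi(0)$ as $R\to\infty$. Finally, $|\hat v|^2\le|B_1|$, so at least half of the probability measure $(2\pi)^{-n}|\hat v|^2\dd\xi$ lies in $\{|\xi|\ge c\}$, for some $c=c(n)>0$. Hence $\lambda_\psi(B_R)\ge\frac12\psi(c^2/R^2)\to\infty$ as $R\to0$.
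\end{proof}

\subsection{The auxiliary operator and its inverse}

Fix $\gamma>0$ and $\lambda=\psi(\gamma)$, and set
\begin{equation}\label{eq:J}
J\coloneqq\int_0^\infty tK_t\,\sigma(\mathrm dt).
\end{equation}
This kernel is positive and radially decreasing, and the moments of $K_t$ give $\int\min\{1,|y|^2\}J<\infty$. In particular, $J$ is finite and continuous away from the origin. By \eqref{eq:G}, the operator $\cG=G(-\Delta)$ is given by
\begin{equation}\label{eq:cG}
\cG\varphi(x)=G(0)\varphi(x)+\frac12\int_{\R^n}\bigl(2\varphi(x)-\varphi(x+y)-\varphi(x-y)\bigr)J(y)\dd y.
\end{equation}
On the other hand, \eqref{eq:psi} gives $1/G(r)=b+\int\frac{t}{(\gamma+t)(r+t)}\varrho(\mathrm dt)$. Thus $1/G(|\xi|^2)$ is the Fourier transform of the finite positive measure
\begin{equation}\label{eq:S}
S\coloneqq b\delta_0+\Bigl(\int_0^\infty\frac{t}{\gamma+t}K_t(y)\,\varrho(\mathrm dt)\Bigr)\dd y.
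\end{equation}

For Theorem~\ref{thm:semilinear} we need to apply these operators to functions that do not decay. Let $\cX$ be the Fr\'echet space of smooth functions whose derivatives of all orders $k\ge0$ are integrable. It contains $C_c^\infty(\R^n)$ as a dense subspace. The operators $\Delta$, $\cG$, and $S*$ are continuous on $\cX$. So is $\psi(-\Delta)$, which is the sum of $-b\Delta$ and an operator of the form \eqref{eq:cG}. We extend all four to $\cX'$ by duality. They commute with each other, with translations, and with orthogonal transformations. Comparing Fourier symbols on $\cX$, we obtain
\begin{equation}\label{eq:algebra}
\cG(S*T)=T,\qquad(\Delta+\gamma)(S*T)=\lambda T-\psi(-\Delta)T\qquad\text{for }T\in\cX'.
\end{equation}
By Fubini's theorem, \eqref{eq:cG} remains valid for bounded smooth functions with bounded derivatives.

Let $\cM$ be the space of signed Radon measures $T$ with $\sup_x|T|(B_1(x))<\infty$. It contains $L^2+L^\infty$ and is preserved by convolution with finite measures. The Sobolev embedding on unit cubes gives
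\begin{equation}\label{eq:cubes}
\sum_{z\in\mathbb Z^n}\ \sup_{z+[0,1]^n}|\varphi|\le C\|\varphi\|_{W^{n+1,1}(\R^n)},
\end{equation}
so $\cM\subset\cX'$. Conversely, a nonnegative element of $\cX'$ belongs to $\cM$, as one sees by testing with the translates of one bump function.

\begin{lemma}\label{lem:tools}
Let $T\in\cM$.
\begin{enumerate}[\upshape(i)]
\item If $T$ is smooth near the origin and $T(y)=O(|y|^2)$ there, then $\cG T$ is continuous near the origin and $\cG T(0)=-\int J\dd T$.
\item If $T$ is smooth near the origin, $T(0)=0$, and $m=(\Delta+\gamma)T\in\cM$, then $\int K_t\dd m=(t+\gamma)\int K_t\dd T$ for all $t>0$.
\item If $T$ and $\cG T$ are locally integrable functions and $\cG T\ge0$ a.e.\ on $\{T<0\}$, then $T\ge0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a cutoff $\eta$, equal to $1$ near the origin, with $\eta T\in C_c^\infty(\R^n)$. Formula \eqref{eq:cG} gives $\cG(\eta T)(0)=-\int\eta J\dd T$. Near the origin, Fubini's theorem gives $\cG((1-\eta)T)=-J*((1-\eta)T)$. This convolution is continuous there by dominated convergence. Indeed, $J(y-x)\le J(y/2)$ for $|x|\le|y|/2$, and the radially decreasing function $J(\cdot/2)$ is integrable against $|T|$ outside any neighborhood of the origin.

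(ii) We have $K_t*m=(t+\gamma)K_t*T-T$ in $\cX'$. The splitting used in (i) shows that both convolution integrals are continuous near the origin. We may therefore evaluate the identity at $0$.

(iii) We use the convexity inequality of Kato and C\'ordoba--C\'ordoba; cf.\ \cite{CC}. Let $\Phi$ be a smooth convex function which vanishes on $[0,\infty)$, is positive on $(-\infty,0)$, and is affine on $(-\infty,-1]$. The mollifications $T_\delta$ are bounded, together with their derivatives. Since $\Phi(0)=0$ and $\Phi(a)-\Phi(a')\le\Phi'(a)(a-a')$, formula \eqref{eq:cG} gives
\[
\cG\Phi(T_\delta)\le\Phi'(T_\delta)\,(\cG T)_\delta.
\]
As $\delta\to0$, the right-hand side converges to $\Phi'(T)\,\cG T\le0$ in $L^1_{\rm loc}$. The functions $\Phi(T_\delta)$ are bounded in $\cM$ and converge to $\Phi(T)$ in $L^1_{\rm loc}$. By \eqref{eq:cubes}, they also converge when tested against elements of $\cX$. Hence $\cG\Phi(T)\le0$. Convolving with $S\ge0$, we get $\Phi(T)\le0$, that is, $T\ge0$.
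\end{proof}

\section{Comparison with the ball}\label{sec:comparison}

We keep $\gamma>0$ and $\lambda=\psi(\gamma)$ fixed, and use the same symbol for a radial function and its profile. Let $j(x)$ be the average of $\cos(\sqrt\gamma\,x\cdot\omega)$ over $\omega\in\mathbb S^{n-1}$. This is the smooth radial solution of $(\Delta+\gamma)j=0$ with $j(0)=1$.

\begin{lemma}\label{lem:Sturm}
Suppose that $j>0$ in $B_\ell$. Let $v\in L^1_{\rm loc}(B_\ell)$ be radial and smooth near the origin, with $v(0)=0$ and $(\Delta+\gamma)v\ge0$ in $B_\ell$. Then $v\ge0$ a.e.\ in $B_\ell$.
\end{lemma}

\begin{proof}
The distribution $W=r^{n-1}j^2(v/j)'$ on $(0,\ell)$ satisfies $W'=r^{n-1}j\,(\Delta+\gamma)v\ge0$. It is smooth for small $r$ and tends to $0$ as $r\downarrow0$. Hence $W\ge0$, and $v/j$ is nondecreasing.
\end{proof}

Using Lemma~\ref{lem:ball}, choose $R$ with $\lambda_\psi(B_R)=\lambda$. Let $\phi$ be a radial ground state of $B_R$ with this eigenvalue, and set
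\[
\nu\coloneqq\lambda\phi-\psi(-\Delta)\phi,\qquad Q\coloneqq S*\phi,\qquad V_t\coloneqq\int K_t\dd\nu>0.
\]
By \eqref{eq:algebra}, $(\Delta+\gamma)Q=\nu$, and $\nu$ vanishes in $B_R$. Since $Q$ is radial, $Q=Q(0)j$ in $B_R$. Moreover, $Q>0$ a.e., because the density in \eqref{eq:S} is positive. Thus $Q(0)>0$ and $j\ge0$ in $B_R$. As the profile $j$ changes sign at each of its zeros, it has no zero in $[0,R)$. We normalize $\phi$ so that
\begin{equation}\label{eq:Q}
Q=j>0\qquad\text{in }B_R.
\end{equation}

\begin{definition}\label{def:admissible}
A function $u\in\cM$ is \emph{admissible} if $u$ and its defect $\mu\coloneqq\lambda u-\psi(-\Delta)u$ are nonnegative in $\R^n$ and smooth near the origin.
\end{definition}

By Proposition~\ref{prop:known}, a ground state with eigenvalue $\lambda$ in an open set containing the origin is admissible, and $\mu(0)=0$.

For admissible $u$, set $q\coloneqq S*u\in\cM$. By \eqref{eq:algebra},
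\begin{equation}\label{eq:q}
\cG q=u,\qquad(\Delta+\gamma)q=\mu,\qquad(\Delta+\gamma)u=\cG\mu.
\end{equation}
In particular, $q$ is smooth near the origin. A bar will denote the average over the orthogonal group $O(n)$. The following comparison is the main step of the paper.

\begin{proposition}\label{prop:comparison}
If $u$ is admissible, then
\[
w\coloneqq\bar q-q(0)Q\ge0\qquad\text{a.e.\ in }\R^n.
\]
Moreover, for every $t>0$ and every radial $\zeta\in\cX$,
\begin{align}
q(0)\phi(0)&=u(0)+\int Jw,\label{eq:id-value}\\
\int K_t\dd\mu-\frac{u(0)}{\phi(0)}V_t&=\int\Bigl((t+\gamma)K_t+\frac{V_t}{\phi(0)}J\Bigr)w,\label{eq:id-Bessel}\\
\int\zeta u&=q(0)\int\zeta\phi+\int w\,\cG\zeta.\label{eq:id-test}
\end{align}
\end{proposition}

\begin{proof}
The function $w\in\cM$ is radial and smooth near the origin, and $w(0)=0$. Hence $w(y)=O(|y|^2)$. Averaging \eqref{eq:q}, we find
\begin{equation}\label{eq:w}
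(\Delta+\gamma)w=\bar\mu-q(0)\nu,\qquad\cG w=\bar u-q(0)\phi.
\end{equation}
In $B_R$ we have $\nu=0$, so $(\Delta+\gamma)w\ge0$ there. By \eqref{eq:Q} and Lemma~\ref{lem:Sturm}, $w\ge0$ in $B_R$. Outside $B_R$ we have $\phi=0$, so $\cG w\ge0$ there. In particular, $\cG w\ge0$ a.e.\ on $\{w<0\}$, and Lemma~\ref{lem:tools}(iii) gives $w\ge0$ in $\R^n$.

Evaluating the second equation in \eqref{eq:w} at the origin by Lemma~\ref{lem:tools}(i) gives \eqref{eq:id-value}. Testing it with $\zeta$ gives \eqref{eq:id-test}. Finally, Lemma~\ref{lem:tools}(ii) and the first equation in \eqref{eq:w} give
\[
\int K_t\dd\mu-q(0)V_t=(t+\gamma)\int K_tw.
\]
Substituting the value of $q(0)$ from \eqref{eq:id-value}, we obtain \eqref{eq:id-Bessel}.
\end{proof}

\begin{corollary}\label{cor:deficit}
If $u$ is admissible and $\mu(0)=0$, then
\begin{equation}\label{eq:g}
-\Delta u(0)-\gamma u(0)=\int J\dd\mu
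\end{equation}
and
\begin{equation}\label{eq:deficit}
-\Delta u(0)-\frac{-\Delta\phi(0)}{\phi(0)}\,u(0)\ge\gamma\int Jw\ge0.
\end{equation}
\end{corollary}

\begin{proof}
Since $\mu\ge0$ vanishes at the origin, $\mu(y)=O(|y|^2)$. Thus \eqref{eq:g} follows from the last equation in \eqref{eq:q} and Lemma~\ref{lem:tools}(i). Now integrate \eqref{eq:id-Bessel} against $t\,\sigma(\mathrm dt)$. By \eqref{eq:J} and by \eqref{eq:g}, applied to both $u$ and $\phi$, the left-hand side becomes the left-hand side of \eqref{eq:deficit}. The right-hand side is at least $\gamma\int Jw$.
\end{proof}

\section{Sharp inequalities in general sets}\label{sec:sharp}

\begin{proof}[Proof of Theorems~\ref{thm:hierarchy} and~\ref{thm:Bernstein}]
The ball $B_R$ exists by Proposition~\ref{prop:known}(ii) and Lemma~\ref{lem:ball}. After a translation, we may assume that $x=0$. Then $u$ is admissible, and \eqref{eq:id-Bessel} gives
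\begin{equation}\label{eq:Bessel-sharp}
\frac{K_t*\mu(0)}{u(0)}\ge\frac{K_t*\nu(0)}{\phi(0)}>0\qquad\text{for every }t>0.
\end{equation}
The first inequality is strict for every $t$, unless $w=0$ a.e. Since $u$ and $\phi$ have the same eigenvalue, \eqref{eq:rep-general} and \eqref{eq:rep-power} hold for both functions with the same measures $\sigma$ and $\sigma_\theta$. Integrating \eqref{eq:Bessel-sharp} against $t^{k+1}\sigma(\mathrm dt)$ or $t^k\sigma_\theta(\mathrm dt)$ proves the asserted inequalities.

These measures are nonzero, so equality in any one of the inequalities forces $w=0$. By \eqref{eq:w}, we then have $\bar u=q(0)\phi$. As $u\ge0$, it follows that $u=0$ a.e.\ outside $B_R$. Since $u>0$ in the open set $\Omega$, we conclude that $\Omega\subset B_R$. Thus $u$ belongs to $H_0^\psi(B_R)$ and has Rayleigh quotient $\lambda=\lambda_\psi(B_R)$. It is therefore a multiple of $\phi$. The converse is clear.
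\end{proof}

\section{The gradient term}\label{sec:gradient}

From now on $\psi(r)=r^s$. Constants $C$, and those implicit in the symbol $\asymp$, depend only on $n$ and $s$. We shall prove the following pointwise statement.

\begin{proposition}\label{prop:gradient}
There is $\varepsilon_{n,s}>0$ such that, for every $\lambda>0$, every admissible $u$ with $u(0)>0$ and $\mu(0)=0$ satisfies
\[
-\Delta u(0)\ge\kappa_{n,s}\lambda^{1/s}u(0)+\varepsilon_{n,s}\frac{|\nabla u(0)|^2}{u(0)}.
\]
\end{proposition}

Replacing $u(x)$ by $u(\lambda^{-1/(2s)}x)$ reduces the claim to $\lambda=\gamma=1$. We assume this until the proposition is proved. Then $G(r)=(r-1)/(r^s-1)$ and $G(0)=1$.

\begin{lemma}\label{lem:kernel}
We have
\begin{equation}\label{eq:J-explicit}
J=\int_0^\infty K_t\,m(t)\dd t,\qquad m(t)=\frac{\sin\pi s}{\pi}\,\frac{(1+t)\,t^s}{t^{2s}-2t^s\cos\pi s+1}.
\end{equation}
Moreover, $J(y)\asymp|y|^{-n-2+2s}$ for $|y|\le1$, and $J(y)\asymp|y|^{-n-2s}$ for $|y|\ge1$. If $0<\ell\le1$ and $\varphi\in C_c^\infty(B_\ell)$, then
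\begin{equation}\label{eq:G-test}
|\cG\varphi|\le C\ell^{n+2}\|D^2\varphi\|_\infty\,J\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Stieltjes inversion in \eqref{eq:G} gives $t\,\sigma(\mathrm dt)=\pi^{-1}\operatorname{Im}G(-t+i0)\dd t=m(t)\dd t$, which is \eqref{eq:J-explicit}. Observe that $m(t)\asymp t^s$ on $(0,1]$ and $m(t)\asymp t^{1-s}$ on $[1,\infty)$. Hence
\[
C^{-1}\min\{1,\tau\}\le\frac{m(\tau t)}{m(t)}\le C\max\{1,\tau\}\qquad\text{for }t,\tau>0.
\]
The function $\tau\mapsto K_\tau(e_1)$ is $O(\tau^{-1/2})$ near zero and decays faster than any power at infinity. Using the scaling $K_t(y)=|y|^{2-n}K_{t|y|^2}(e_1)$, we obtain
\[
J(y)=|y|^{-n}\int_0^\infty K_\tau(e_1)\,m(\tau|y|^{-2})\dd\tau\asymp|y|^{-n}m(|y|^{-2}).
\]
This gives the bounds on $J$.

Let $N=\|D^2\varphi\|_\infty$, so that $|\varphi|\le CN\ell^2$. For $|x|\le2\ell$, formula \eqref{eq:cG} yields
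\[
|\cG\varphi(x)|\le CN\ell^2+CN\int\min\{|y|^2,\ell^2\}J(y)\dd y\le CN\ell^{2s}\le CN\ell^{n+2}J(x).
\]
For $|x|>2\ell$, we have $|\cG\varphi(x)|=|J*\varphi(x)|\le\|\varphi\|_1J(x/2)\le CN\ell^{n+2}J(x)$.
\end{proof}

The next lemma turns a one-sided bound on $u$ into a bound on $\nabla u(0)$. The ball $B_{2r}$ in the statement is allowed to meet the support of $\mu$.

\begin{lemma}\label{lem:interpolation}
Let $u$ be admissible with $\mu(0)=0$, and put $g=-\Delta u(0)-u(0)$. Let $0<r\le1/2$ and $a\ge0$. If $u\ge a$ a.e.\ in $B_{2r}$, or if $u\le a$ a.e.\ in $B_{2r}$, then
\[
|\nabla u(0)|\le C\Bigl(\frac{|u(0)-a|}{r}+r(g+a)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $0<\ell\le1$. By \eqref{eq:q}, \eqref{eq:G-test}, and \eqref{eq:g},
\begin{equation}\label{eq:weak-bound}
\Bigl|\int u\,(\Delta+1)\varphi\Bigr|=\Bigl|\int\cG\varphi\dd\mu\Bigr|\le C\ell^{n+2}\|D^2\varphi\|_\infty\,g\qquad\text{for }\varphi\in C_c^\infty(B_\ell).
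\end{equation}
Fix a radial function $0\le\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Let $\chi_\ell$ be the multiple of $\chi(\cdot/\ell)$ for which $\int\chi_\ell\,j=1$. Since $1-|x|^2/2\le j\le1$, we have
\begin{equation}\label{eq:chi}
\Bigl|\int\chi_\ell-1\Bigr|\le C\ell^2,\qquad|D^k\chi_\ell|\le C\ell^{-n-k}\ \ (k\le3),\qquad|\nabla\chi_r|\le\frac Cr\chi_{2r}.
\end{equation}
Put $h_\ell=\chi_\ell-\chi_{\ell/2}$ and define, for $|x|<\ell$,
\[
\varphi_\ell(x)=-j(x)\int_{|x|}^\ell\frac1{|\partial B_\tau|\,j(\tau)^2}\Bigl(\int_{B_\tau}h_\ell\,j\Bigr)\dd\tau.
\]
Because $\int h_\ell\,j=0$, this function vanishes near $\partial B_\ell$, and we extend it by zero. The identity used in Lemma~\ref{lem:Sturm} shows that $(\Delta+1)\varphi_\ell=h_\ell$ away from the origin. Since $\nabla\varphi_\ell(x)=O(|x|)$, the equation holds in all of $\R^n$, and $\varphi_\ell\in C_c^\infty(B_\ell)$. The formula gives $|\varphi_\ell|\le C\ell^{2-n}$. Interior elliptic estimates at scale $\ell$ then give $|D^k\varphi_\ell|\le C\ell^{2-n-k}$ for $k\le3$.

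Applying \eqref{eq:weak-bound} to $\varphi_\ell$ and to its first derivatives, we get
\[
\Bigl|\int uh_\ell\Bigr|\le C\ell^2g,\qquad\Bigl|\int u\nabla h_\ell\Bigr|\le C\ell g.
\]
We sum these estimates over the scales $\ell,\ell/2,\ell/4,\dots$. The sums telescope, and $u$ is smooth near the origin, so
\begin{equation}\label{eq:averages}
\Bigl|\int u\chi_\ell-u(0)\Bigr|\le C\ell^2g,\qquad\Bigl|\int u\nabla\chi_\ell+\nabla u(0)\Bigr|\le C\ell g.
\end{equation}
Since $u-a$ has one sign in $B_{2r}$, \eqref{eq:chi} and the first bound in \eqref{eq:averages} yield
\[
\Bigl|\int u\nabla\chi_r\Bigr|=\Bigl|\int(u-a)\nabla\chi_r\Bigr|\le\frac Cr\Bigl|\int(u-a)\chi_{2r}\Bigr|\le\frac Cr\bigl(|u(0)-a|+r^2g+r^2a\bigr).
\]
The second bound in \eqref{eq:averages}, with $\ell=r$, completes the proof.
\end{proof}

We now show that $u$ is close to having a local maximum at the origin when the deficit is small.

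\begin{lemma}\label{lem:upper}
Let $u$ be admissible with $u(0)=1$ and $\mu(0)=0$. If $D\coloneqq-\Delta u(0)-\kappa_{n,s}\le1$, then
\[
u(x)\le1+CD+C|x|^2\qquad\text{for a.e.\ }x\in B_1.
\]
\end{lemma}

\begin{proof}
We first construct a weight. Fix a smooth, positive, radial function $F$ with $F=1$ in $B_1$ and $F(x)=|x|^{-n-2s}$ outside $B_2$. Then $F*F\le CF$, and $|D^kF(x')|\le CF(x)$ whenever $k\le2$ and $|x-x'|\le1$. For $M\ge R+1$, let $\zeta=F(\cdot/M)\in\cX$. We split the integral in \eqref{eq:cG} at $|y|=M$. For $|y|\ge M$, Lemma~\ref{lem:kernel} gives $J(y)\le CM^{-n-2s}F(y/M)$. Therefore
\begin{align*}
|\cG\zeta(x)-\zeta(x)|&\le CM^{-2}\zeta(x)\int_{B_M}|y|^2J(y)\dd y+CM^{-2s}\bigl(\zeta(x)+(F*F)(x/M)\bigr)\\
&\le CM^{-2s}\zeta(x),
\end{align*}
with $C$ independent of $M$. We fix $M=M(n,s)$ so large that $0\le\cG\zeta\le2\zeta$. Then
\begin{equation}\label{eq:weight}
\zeta=1\ \text{ in }B_{R+1},\qquad0\le\cG\zeta\le CJ.
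\end{equation}

Set $A=\phi(0)/\int\phi$ and $P=A\,\zeta*u$. By \eqref{eq:id-test} and \eqref{eq:id-value},
\begin{equation}\label{eq:P0}
P(0)=u(0)+\int(J+A\,\cG\zeta)\,w\ge u(0).
\end{equation}
This computation is valid for every admissible function, whether or not its defect vanishes at the origin. It applies in particular to all translates of the mollifications of $u$. Letting the mollification parameter tend to zero, we obtain
\begin{equation}\label{eq:majorant}
u\le P\qquad\text{a.e.\ in }\R^n.
\end{equation}

It remains to expand the smooth function $P$ at the origin. By \eqref{eq:deficit}, $0\le\int Jw\le D$. Hence \eqref{eq:weight} and \eqref{eq:P0} give $P(0)\le1+CD$. Next, fix a radial $\eta\in C_c^\infty(B_{R+1})$ with $0\le\eta\le1$ and $\eta=1$ in $B_R$. The function $\zeta-\eta$ vanishes in $B_R$, and $|\nabla\zeta|\le C(\zeta-\eta)$. Also $|\cG\eta|\le CJ$, since $\cG\eta$ is bounded and equals $-J*\eta$ outside $B_{R+1}$. Using \eqref{eq:id-test} for $\zeta-\eta$, we find
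\[
|\nabla P(0)|\le C\int(\zeta-\eta)u=C\int w\,\cG(\zeta-\eta)\le CD.
\]
Finally, $|D^2\zeta(x-y)|\le C\zeta(y)$ for $|x|\le1$, so $|D^2P|\le CP(0)\le C$ in $B_1$. The claim follows from Taylor's formula and \eqref{eq:majorant}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
We may assume that $\lambda=1$ and $u(0)=1$. By \eqref{eq:deficit}, the number $D=-\Delta u(0)-\kappa_{n,s}$ is nonnegative. We must show that $|\nabla u(0)|\le C\sqrt D$. In the notation of Lemma~\ref{lem:interpolation}, $g=\kappa_{n,s}-1+D$.

If $D\ge1$, then $g\le CD$, and Lemma~\ref{lem:interpolation} with $a=0$ and $r=\frac12D^{-1/2}$ gives the claim.

If $D<1$, then $g\le C$. For every $r\in(0,1/2]$, Lemma~\ref{lem:upper} shows that $u\le a\coloneqq1+C(D+r^2)$ a.e.\ in $B_{2r}$. Lemma~\ref{lem:interpolation} now gives $|\nabla u(0)|\le C(D/r+r)$. We take $r=\frac12\sqrt D$ if $D>0$, and let $r\to0$ if $D=0$.
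\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x\in\Omega$, the function $u(x+\cdot)$ satisfies the hypotheses of Proposition~\ref{prop:gradient}. This proves \eqref{eq:main}. The statement on equality is the case $k=0$, $\theta=1/s$ of Theorem~\ref{thm:hierarchy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Insert \eqref{eq:main} into the identity
\[
-\Delta(u^p)=pu^{p-1}\Bigl(-\Delta u-(p-1)\frac{|\nabla u|^2}{u}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigenvalue}]
We use Barta's argument, as in \cite[Corollary~1.4]{DFGP}. Suppose first that $\Omega$ is bounded, and let $v=u^p$ be as in Corollary~\ref{cor:power}. For $\eta\in C_c^\infty(\Omega)$,
\[
\int|\nabla\eta|^2\ge\int\nabla v\cdot\nabla\frac{\eta^2}v=\int\frac{-\Delta v}{v}\,\eta^2\ge p\,\kappa_{n,s}\lambda_s(\Omega)^{1/s}\int\eta^2,
\]
which proves the claim. For general $\Omega$, apply this to $\Omega\cap B_N$. We have $\lambda_s(\Omega)\le\lambda_s(\Omega\cap B_N)$, and $\lambda_1(\Omega\cap B_N)\to\lambda_1(\Omega)$ as $N\to\infty$.
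\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semilinear}]
We first check that $(-\Delta)^su\le f(u)$ in $\R^n$, by the truncation argument of \cite[Proposition~2.2]{DFGP}. Let $0\le\eta\in C_c^\infty(\R^n)$, $M>0$, and $h=(\eta-Mu)^+$. Then $\eta-h=\min\{\eta,Mu\}$ belongs to $H_0^s(\Omega)$. The Markov property gives $\langle\eta-Mu,h\rangle_s\ge\langle h,h\rangle_s$, whence $M\langle u,h\rangle_s\le\frac14\langle\eta,\eta\rangle_s$. Since $f\ge0$,
\[
\langle u,\eta\rangle_s=\int_\Omega f(u)(\eta-h)+\langle u,h\rangle_s\le\int_{\R^n}f(u)\eta+\frac{\langle\eta,\eta\rangle_s}{4M}.
\]
Letting $M\to\infty$ proves the inequality.

Now translate a given point of $\Omega$ to the origin, and set
\[
\lambda=f'(u(0)),\qquad a=\frac{f(u(0))}\lambda-u(0),\qquad\tilde u=u+a\in L^2+L^\infty.
\]
By concavity, $f(\tau)\le\lambda(\tau+a)$ for all $\tau\ge0$, with equality at $\tau=u(0)$. Taking $\tau=0$ shows that $a\ge0$, so $\tilde u\ge0$. The defect of $\tilde u$ satisfies
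\[
\lambda\tilde u-(-\Delta)^s\tilde u\ge\lambda(u+a)-f(u)\ge0.
\]
In $\Omega$ the first inequality is an equality, so the defect is smooth there and vanishes at the origin. Proposition~\ref{prop:gradient} therefore applies to $\tilde u$. Since $\tilde u(0)=f(u(0))/f'(u(0))$, it gives the stated estimate.
\end{proof}

\section{The size of the optimal constant}\label{sec:size}

We again take $\lambda=\gamma=1$. Let $z$ be the first zero of $j$, that is, the first positive zero of the Bessel function of order $n/2-1$. Then $\lambda_1(B_1)=z^2$.

\begin{proposition}\label{prop:size}
With $J$ given by \eqref{eq:J-explicit},
\begin{equation}\label{eq:size}
1+s\,|\partial B_z|\,|j'(z)|\,J(z)\le\kappa_{n,s}<(1+\varepsilon_{n,s})\kappa_{n,s}\le\frac{z^2}{\lambda_s(B_1)^{1/s}}.
\end{equation}
For fixed $s$, the right-hand side tends to $1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:g}, $\kappa_{n,s}-1=\phi(0)^{-1}\int J\dd\nu$. We estimate the two factors separately.

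The function $Q-j\in\cM$ vanishes in $B_R$, and $(\Delta+1)(Q-j)=\nu$. Lemma~\ref{lem:tools}(ii) gives $\int K_t(Q-j)\ge0$ for every $t>0$. Hence $\int J(Q-j)\ge0$. Since $j$ is an average of plane waves of frequency one, $\cG j=G(1)j=j/s$. By Lemma~\ref{lem:tools}(i),
\[
\phi(0)-\frac1s=\cG(Q-j)(0)=-\int J(Q-j)\le0.
\]

Next, let $j_*=j\mathbf 1_{B_z}$. Then $\nu_*=(\Delta+1)j_*$ is $|j'(z)|$ times the surface measure on $\partial B_z$. Lemma~\ref{lem:Sturm} gives $Q\ge j$ in $B_z$, and so $Q\ge j_*$ in $\R^n$. Applying Lemma~\ref{lem:tools}(ii) to $Q-j_*$, we obtain $\int K_t\dd\nu\ge\int K_t\dd\nu_*$ for every $t>0$. Thus $\int J\dd\nu\ge|\partial B_z|\,|j'(z)|\,J(z)$, and the lower bound in \eqref{eq:size} follows.

The upper bound is Corollary~\ref{cor:eigenvalue} for $\Omega=B_1$. For $n>2s$, the fractional Hardy inequality \cite{Herbst} states that
\[
\langle v,v\rangle_s\ge C_H\int\frac{v^2}{|x|^{2s}}\dd x,\qquad C_H=4^s\,\frac{\Gamma\bigl(\frac{n+2s}4\bigr)^2}{\Gamma\bigl(\frac{n-2s}4\bigr)^2}.
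\]
Hence $\lambda_s(B_1)^{1/s}\ge C_H^{1/s}=(1+o(1))\,n^2/4$ as $n\to\infty$. Since also $z=(1+o(1))\,n/2$, the last assertion follows.
\end{proof}

For $s=1/2$ we have $G(r)=1+\sqrt r$, so $J$ is the kernel of the half Laplacian. If also $n=1$, then $J(y)=1/(\pi y^2)$, $j=\cos$, $z=\pi/2$, and $|\partial B_z|=2$. In this case \eqref{eq:size} gives $\kappa_{1,1/2}\ge1+4/\pi^3$. By the last assertion of Proposition~\ref{prop:size}, the constant $1$ in \eqref{eq:DFGP} is the best one valid in all dimensions at once, although it is not optimal in any fixed dimension.

\end{document}
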